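\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Od}{\mathcal{O}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\ee}{\mathbf{e}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\begin{document}

\title[Generic $3x+1$ maps]{Almost bounded orbits for $3x+1$ maps with a generic real multiplier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_\beta$ be the map on the positive integers given by
\[
T_\beta(n)=\lceil \beta n\rceil\quad (n\text{ odd}),\qquad T_\beta(n)=n/2\quad (n\text{ even}),
\]
so that $T_{3/2}$ is the $3x+1$ map. For every $\beta\in(1,2)$ outside a set of Hausdorff dimension zero, we show that almost all orbits, in the sense of natural density, attain almost bounded values. For almost every $\beta\in(1,2)$ we show in addition that a positive proportion of all integers reach $1$.
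\end{abstract}

\maketitle

\section{Introduction}

For a real number $\beta>1$, Mignosi \cite{Mignosi} introduced the map
\[
T=T_\beta:\N\to\N,\qquad
T(n)=\begin{cases}\lceil\beta n\rceil&\text{if $n$ is odd,}\\ n/2&\text{if $n$ is even.}\end{cases}
\]
The choice $\beta=3/2$ gives the $3x+1$ map. If the parities along an orbit behaved like coin tosses, the orbit would be multiplied by about $\sqrt{\beta/2}$ per step. For $1<\beta<2$ one therefore expects every orbit to descend into one of finitely many cycles, of which $\{1,2\}$ is always one. This fails for certain algebraic multipliers \cite{Mignosi,Brocco}, because a polynomial relation for $\beta$ ties the parities together. So the natural problem is to determine what happens for a typical $\beta$.

For $\beta=3/2$ there are two classical ways to measure progress. The first asks how far most orbits descend. Terras \cite{Terras} proved that the integers having a smaller iterate have density one, and Korec \cite{Korec} showed that most $n$ descend below $n^{0.8}$. Tao \cite{Tao} proved that, for any function $f$ tending to infinity, the orbit of $n$ descends below $f(n)$ for all $n$ in a set of logarithmic density one. Gon\c{c}alves, Greenfeld and Madrid \cite{GGM} extended this to other maps that are affine on residue classes. The second way asks how many $n\le X$ reach $1$. Krasikov and Lagarias \cite{KL} obtained the lower bound $X^{0.84}$, and Wirsching \cite{Wirsching} proposed an approach to positive density through averages over backward orbits.

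These arguments rest on congruences, which are not available for irrational $\beta$. For typical $\beta\in(1,2)$ the strongest result we know of is Mignosi's counterpart of the theorem of Terras \cite{Mignosi}. (The real analogue treated by Inselmann \cite{Inselmann} is a different one, in which the starting point is real.) Here we answer both questions for typical $\beta$.

We need a Diophantine condition on sparse polynomials. For integers $w\ge1$ and $Q\ge3$, let $\Pol(w,Q)$ be the set of polynomials $P$ with $P(0)\ne0$ and with at most $w$ nonzero terms, each of the form
\[
b\,2^{l}x^{d}\qquad\text{with integers } |b|\le Q \text{ and } 0\le l,d\le Q .
\]

\begin{dfn}
A number $\beta\in(1,2)$ is \emph{admissible} if there is $Q_0\ge3$ such that
\[
|P(1/\beta)|\ge \exp\bigl(-(w\log Q)^3\bigr)
\]
for all $w\ge1$, $Q\ge Q_0$ and $P\in\Pol(w,Q)$.
\end{dfn}

\begin{thm}\label{thm:bounded}
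Every $\beta\in(1,2)$ outside a set of Hausdorff dimension zero is admissible. If $\beta$ is admissible, there are $C,c>0$ such that
\begin{equation}\label{eq:main}
\#\Bigl\{n\le X\Bigm| \min_{k\ge0}T^k(n)>N\Bigr\}\le CX\exp\bigl(-c(\log N)^{1/616}\bigr)
\end{equation}
for all $X,N\ge2$. Hence, whenever $f(n)\to\infty$, the integers $n$ with $\min_kT^k(n)<f(n)$ have natural density one.
\end{thm}

The exponent $1/616$ has not been optimized. For the second result, say that two integers lie in the same \emph{component} if their orbits meet.

\begin{thm}\label{thm:positive}
For Lebesgue almost every $\beta\in(1,2)$, each component has positive lower natural density. In particular, a positive proportion of all integers reach $1$.
\end{thm}

We do not prove that every orbit is eventually periodic. That problem remains open, although Theorem \ref{thm:positive} reduces it, for almost every $\beta$, to showing that the divergent orbits have lower density zero. Admissible numbers are transcendental, so nothing is claimed about $\beta=3/2$.

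\section{Proof of Theorem \ref{thm:bounded}}

Except in Subsection \ref{ss:generic}, we fix an admissible $\beta$ and put $\gamma=1/\beta$. The letters $C,c$ stand for positive constants which depend only on $\beta$ and may change from line to line.

\subsection{Notation}
We write $\ee(x)=e^{2\pi ix}$, and $\|x\|$ for the distance from $x$ to $\Z$. Let $\Od$ be the set of odd positive integers. For $n\in\Od$ define $a(n)\ge0$ and $Sn\in\Od$ by $\lceil\beta n\rceil=2^{a(n)}Sn$. Then $Sn$ is the next odd element of the orbit of $n$, and $Sn\le2n$.

A \emph{word} of length $J$ is a sequence $a=(a_1,\dots,a_J)$ of nonnegative integers. We attach to it the sums
\[
E_i=a_1+\dots+a_i,\qquad Y_i=i\log\beta-E_i\log2\qquad(0\le i\le J).
\]
The word of length $J$ of $n\in\Od$ is given by $a_i=a(S^{J-i}n)$, so it is read backwards from $S^Jn$. Let $\omega_J(n)$ be the value of $e^{Y_J}$ for this word. Then $\omega_{i+j}(n)=\omega_i(n)\omega_j(S^in)$ and
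\begin{equation}\label{eq:ratio}
\omega_J(n)\le \frac{S^Jn}{n}\le\omega_J(n)\prod_{i=0}^{J-1}\Bigl(1+\frac1{S^in}\Bigr).
\end{equation}
The product is at most $2$ if $S^in\ge2J$ for all $i<J$. For a function $\chi$ from words of length $J$ to $[0,1]$, and for $m\in\Od$, set
\[
h_J^\chi(m)=\sum_{n\in S^{-J}m}\chi(\text{word of }n)\,\omega_J(n).
\]
We write $h_J$ when $\chi\equiv1$. In particular $h_0=1$.

The symbols $\Prob$ and $\Ex$ refer to a random word with independent letters and $\Prob(a_i=j)=2^{-j-1}$. Since $\Ex Y_1=\log(\beta/2)<0$, we can fix $s,\kappa\in(0,1)$ with $\Ex e^{sY_1}\le e^{-(1+s)\kappa}$. Also $\Ex(3/2)^{a_1}=2$. Markov's inequality gives, for all real $B$,
\begin{equation}\label{eq:LD}
\Prob(Y_i\ge B-\kappa i)\le e^{-sB-\kappa i},\qquad
\Prob(E_i\ge B+20i)\le(2/3)^B\,2^{-10i}.
\end{equation}
For $B\ge0$, a word of length $k$ is called \emph{$B$-regular} if
\[
Y_i\le B-\kappa i\quad\text{and}\quad E_i\le B+20i\qquad(0\le i\le k).
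\]
By \eqref{eq:LD}, this fails with probability at most $Ce^{-cB}$, uniformly in $k$.

\subsection{A difficulty caused by the rounding}
The heart of the proof is to show that $h_J$ converges in the mean as $J\to\infty$. For $\beta=3/2$, the function $h_J$ lives on $\Z/3^J\Z$, and convergence is the fine scale mixing estimate of \cite{Tao}. For our $\beta$, each rounding introduces a new continuous coordinate, and $h_J$ is the restriction of a discontinuous function on a torus of dimension $J$. We now describe that function.

Let $\T=\R/2\Z$, with its Haar probability measure. Let $v$ be $2\beta$ times the indicator function of $[1,1+\gamma)+2\Z$, so that $0\le v\le4$ and $\int_\T v=1$. Given a word $a$ of length $J$ and $U\in\R^J$, define
\[
y_0=0,\qquad t_i=2^{E_i}U_i-\gamma2^{a_i}y_{i-1},\qquad y_i=2^{E_i}U_i-\lfloor t_i\rfloor .
\]
With $\{t\}$ denoting the fractional part, we have
\begin{equation}\label{eq:y}
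y_i=\gamma2^{a_i}y_{i-1}+\{t_i\}=\sum_{j=1}^ie^{Y_j-Y_i}\{t_j\}.
\end{equation}
Thus $y_i$ and $t_i\bmod2$ depend only on the class of $U$ in $\T^J$. If the first $k$ letters form a $B$-regular word, then
\begin{equation}\label{eq:window}
0\le y_k\le Re^{-Y_k},\qquad\text{where } R=R(B)=e^B/\kappa.
\end{equation}
We say that $a$ is \emph{valid} at $U$ if $v(t_i)\neq0$ for all $i$. In that case each $\lfloor t_i\rfloor$ is odd, $\{t_i\}<\gamma$, and $\Prob(a)\prod_iv(t_i)=e^{Y_J}$. Put
\[
H_J^\chi(U)=\Ex\Bigl[\chi(a)\prod_{i=1}^Jv(t_i)\Bigr],\qquad H_J=H_J^1,\qquad D_J=H_J-H_{J-1}.
\]
For fixed $a$ and $U_1,\dots,U_{i-1}$, the variable $t_i$ is uniform on $\T$ when $U_i$ is. Hence $\int H_J^\chi=\Ex\chi$ and $\int H_J\,dU_J=H_{J-1}$. Clearly $0\le H_J^\chi\le4^J$.

\begin{lem}\label{lem:model}
Let $m\in\Od$ and $U(m)=(\gamma m,\gamma^2m,\dots,\gamma^Jm)$. The words valid at $U(m)$ are exactly the words of the elements $n\in S^{-J}m$, and $n=e^{-Y_J}m-y_J$. In particular $h_J^\chi(m)=H_J^\chi(U(m))$.
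\end{lem}

\begin{proof}
Put $m_0=m$ and $m_i=\lfloor t_i\rfloor$. Then $y_i=e^{-Y_i}m-m_i$, and so $t_i=\gamma2^{a_i}m_{i-1}$. An integer $n$ satisfies $\lceil\beta n\rceil=2^{a_i}m_{i-1}$ if and only if $t_i-n\in[0,\gamma)$. There is an odd solution exactly when $v(t_i)\ne0$, and it is then $m_i$. The lemma follows by induction on $i$.
\end{proof}

The discontinuities do little harm on average.

\begin{lem}\label{lem:osc}
There is a function $\Omega_J\ge0$ on $\T^J$ with $\int\Omega_J\le2^{1-8J}$ such that
\[
|F(U')-F(U)|\le\Omega_J(U)\qquad\text{whenever }|U'-U|_\infty\le2^{-40J},
\]
both for $F=H_{J-1}$ and for every $F=H_J^\chi$.
\end{lem}

\begin{proof}
Call $a$ unstable at $U$ if $E_J>20J$ or if some $t_i$ is within $2^{1-20J}$ of $\Z\cup(1+\gamma+2\Z)$. Suppose that $a$ is not unstable, and use primes for quantities computed at $U'$. If $\lfloor t_j'\rfloor=\lfloor t_j\rfloor$ for $j<i$, then $|t_i'-t_i|\le2^{E_i+1-40J}\le2^{1-20J}$. So $\lfloor t'_i\rfloor=\lfloor t_i\rfloor$ and $v(t_i')=v(t_i)$, and by induction this holds for all $i$. We may therefore take $\Omega_J(U)=4^J\,\Prob(a\text{ is unstable at }U)$. By \eqref{eq:LD}, its integral is at most $4^J(2^{-10J}+3J\,2^{1-20J})\le2^{1-8J}$.
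\end{proof}

\subsection{Consequences of admissibility}
The characters of $\T^d$ are $U\mapsto\ee(\xi\cdot U/2)$ with $\xi\in\Z^d$. Put $\theta_\xi=\frac12\sum_{i=1}^d\xi_i\gamma^i$. For every integer $K\ge\max(d,Q_0)$ we have
\begin{equation}\label{eq:spacing}
\|\theta_\xi\|\ge\exp\bigl(-250(d\log K)^3\bigr)\qquad\text{if }0<|\xi|_\infty\le K.
\end{equation}
Indeed, $2\|\theta_\xi\|=\gamma^j|P(\gamma)|$ for some $0\le j\le d$ and some $P\in\Pol(d+1,K^3)$.

The next proposition takes the place of the Fourier decay estimate in \cite{Tao}. It is the only point where sparse polynomials of high degree are needed.

\begin{prop}\label{prop:fourier}
There is $c_1>0$ such that $|\widehat{D_r}(\xi)|\le C\exp(-c_1r^{1/8})$ for all $r\ge1$ and $\xi\in\Z^r$.
\end{prop}

\begin{proof}
We may assume that $r$ is large. If $\xi_r=0$, the coefficient vanishes. Otherwise it equals $\Ex\,\widehat{\nu_a}(\xi)$, where $\nu_a$ is the probability measure $\prod_iv(t_i)\,dU$ on $\T^r$.

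By \eqref{eq:y}, $\nu_a$ is invariant under adding $2^{1-E_i}$ to $U_i$. Hence $\widehat{\nu_a}(\xi)=0$ unless all the numbers $b_i=2^{-E_i}\xi_i$ are integers, and we consider only such words. For $\nu_a$-almost every $U$, the integers $\lfloor t_i\rfloor$ are odd, so that
\[
\ee(\xi\cdot U/2)=(-1)^{\sum b_i}\,\ee\Bigl(\frac12\sum_ib_iy_i\Bigr)
=(-1)^{\sum b_i}\,\ee\Bigl(\frac12\sum_j\rho_j\{t_j\}\Bigr),
\]
where
\[
\rho_j=\sum_{i=j}^rb_i\,2^{E_i-E_j}\gamma^{i-j}.
\]
Under $\nu_a$ the variables $\{t_j\}$ are independent and uniform on $[0,\gamma)$. Therefore
\begin{equation}\label{eq:product}
|\widehat{\nu_a}(\xi)|=\prod_{j=1}^r\varphi(\rho_j),\qquad
\varphi(\rho)=\Bigl|\frac{\sin(\pi\gamma\rho/2)}{\pi\gamma\rho/2}\Bigr|.
\end{equation}
We have $\varphi(\rho)\le\min(1,2/|\rho|)$, and $\varphi(\rho)\le q$ for $|\rho|\ge1/2$, with a constant $q<1$. Note also that
\begin{equation}\label{eq:rec}
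b_r=\rho_r,\qquad b_j=\rho_j-\gamma2^{a_{j+1}}\rho_{j+1}\quad(j<r).
\end{equation}
Let $W=\lfloor r^{1/8}\rfloor$. We distinguish two cases, which depend on $\xi$ but not on $a$.

Suppose first that $\xi$ has more than $W$ nonzero entries. Choose at least $W/2$ indices $j<r$ with $\xi_j\ne0$, no two of them consecutive. If $a_{j+1}=0$ for such a $j$, then \eqref{eq:rec} gives $\max(|\rho_j|,|\rho_{j+1}|)\ge1/2$, and so $\varphi(\rho_j)\varphi(\rho_{j+1})\le q$. The events $a_{j+1}=0$ are independent and have probability $1/2$. Thus $\Ex|\widehat{\nu_a}(\xi)|\le((1+q)/2)^{W/2}$.

Suppose next that $\xi$ has at most $W$ nonzero entries, and put $\ell=\lceil r/W\rceil-1\ge W^7-1$. Since $\xi_r\neq0$, there is $j>\ell$ such that $\xi_j\ne0$ and $\xi_i=0$ for $j-\ell\le i<j$. Outside a set of words of probability at most $r2^{-W}+e^{-\kappa\ell}$, we have
\[
\max_ia_i\le W\qquad\text{and}\qquad Y_j-Y_{j-\ell}\le-\kappa\ell .
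\]
We claim that for these words some $|\rho_i|$ is at least $2^{W-1}$. If some $|b_i|$ exceeds $4^W$, this follows from \eqref{eq:rec}. If not, then $\rho_j=P(\gamma)$ with $P\in\Pol(W,4^W)$, because $b_j\ne0$ and $rW\le4^W$. Admissibility gives $|\rho_j|\ge e^{-3W^6}$, whence
\[
|\rho_{j-\ell}|=e^{Y_{j-\ell}-Y_j}|\rho_j|\ge e^{\kappa\ell-3W^6}\ge2^{W-1}.
\]
This proves the claim. By \eqref{eq:product}, $\Ex|\widehat{\nu_a}(\xi)|\le r2^{-W}+e^{-\kappa\ell}+2^{2-W}$, as required.
\end{proof}

\subsection{Convergence of the densities}
To pass from Fourier coefficients to the $L^1$ norm, we follow an idea of Tao \cite[Section 6]{Tao}. A word is split into two parts, one controlled by injectivity and the other by Fourier decay. In our setting the two are combined through the large sieve inequality \cite{MV}. It states that if the points $\theta_j$ are $\Delta$-separated modulo $1$ and $\mathcal Y$ is a subset of $M$ consecutive integers, then
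\begin{equation}\label{eq:sieve}
\sum_j\Bigl|\sum_{y\in\mathcal Y}\ee(\theta_jy)\Bigr|^2\le(M+\Delta^{-1})\,\#\mathcal Y.
\end{equation}

\begin{prop}\label{prop:L1}
We have $\int|D_J|\le C\exp(-cJ^{1/56})$ for all $J\ge1$.
\end{prop}

\begin{proof}
Let $J$ be large, $r=\lfloor J^{1/7}\rfloor$, $k=J-r$, $B=c_1r^{1/8}/2$ and $R=R(B)$. Write $U=(U',U'')\in\R^k\times\R^r$ and $\mathbf g=(\gamma,\dots,\gamma^r)$. Compute $\tilde t_i,\tilde y_i$ from the word $(a_{k+1},\dots,a_J)$ and the point $2^{E_k}U''-y_k\mathbf g$. Induction on $i$ gives $t_{k+i}=\tilde t_i$ and $y_{k+i}=\tilde y_i+e^{Y_k-Y_{k+i}}y_k$. Consequently
\begin{equation}\label{eq:split}
D_J(U)=\Ex\Bigl[D_r\bigl(2^{E_k}U''-y_k\mathbf g\bigr)\prod_{i=1}^kv(t_i)\Bigr],
\end{equation}
where the expectation is over words of length $k$. Since $\int|D_r|\le2$, the words that are not $B$-regular contribute at most $Ce^{-cB}$ to $\int|D_J|$.

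For $B$-regular words, $E_k$ takes at most $CJ$ values. Fix one of them, $E$, and put $\Lambda=\gamma^k2^E\ge e^{\kappa k-B}$. Fix also $U'$. The corresponding part of \eqref{eq:split} is
\[
G(U'')=\frac1\Lambda\sum_aD_r\bigl(2^EU''-y_k\mathbf g\bigr),
\]
summed over the $B$-regular words with $E_k=E$ that are valid at $U'$. The numbers $y_k$ in this sum are congruent to each other modulo $1$, and they lie in $[0,R\Lambda]$ by \eqref{eq:window}.

They are also distinct. Indeed, for a valid word and $i\ge2$, \eqref{eq:y} gives
\[
2^{a_i}\lfloor t_{i-1}\rfloor+\beta y_i-2^{E_i}U_{i-1}=\beta\{t_i\}\in[0,1).
\]
So $(E_i,y_i)$ determines the integer $2^{a_i}\lfloor t_{i-1}\rfloor$. As $\lfloor t_{i-1}\rfloor$ is odd, it determines $a_i$ and $(E_{i-1},y_{i-1})$. Finally $a_1=E_1$, so $(E,y_k)$ determines the word.

In particular the sum has at most $2R\Lambda$ terms. By Parseval's identity,
\begin{equation}\label{eq:parseval}
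\int|G|^2\,dU''=\sum_{\xi\in\Z^r}|\widehat{D_r}(\xi)|^2\,\Bigl|\frac1\Lambda\sum_a\ee(\theta_\xi y_k)\Bigr|^2 .
\end{equation}
Let $K=2^{40r}$. By \eqref{eq:spacing}, the points $\theta_\xi$ with $|\xi|_\infty\le K$ are separated modulo $1$ by $e^{-Cr^6}$, which is at least $1/\Lambda$ for large $J$. By \eqref{eq:sieve} and Proposition \ref{prop:fourier}, these frequencies contribute at most $CR^2e^{-4B}$ to \eqref{eq:parseval}.

If $|\xi|_\infty>K$, the mean of $|\ee(\xi\cdot V/2)-1|^2$ over $|V|_\infty\le1/K$ is at least $1$. Hence, by Lemma \ref{lem:osc} and the bound $|D_r|\le4^r$,
\[
\sum_{|\xi|_\infty>K}|\widehat{D_r}(\xi)|^2\le\sup_{|V|_\infty\le1/K}\int|D_r(\cdot+V)-D_r|^2\le2^{3-6r}.
\]
These frequencies thus contribute at most $CR^22^{-6r}$. Altogether $\int|G|^2\,dU''\le Ce^{-2B}$, uniformly in $U'$. We apply the Cauchy--Schwarz inequality and sum over $E$ to obtain $\int|D_J|\le CJe^{-B}+Ce^{-cB}$.
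\end{proof}

We now return to the integers.

\begin{prop}\label{prop:integers}
Let $J\ge1$ and let $I\subset\R$ be an interval with $|I|\ge\exp(J^{10})$. Then
\begin{align}
\sum_{m\in I\cap\Od}h_J^\chi(m)&\le C|I|\,(\Ex\chi+2^{-8J}),\label{eq:mean}\\
\sum_{m\in I\cap\Od}|h_J(m)-h_{J-1}(m)|&\le C|I|\exp(-cJ^{1/56}).\label{eq:increment}
\end{align}
\end{prop}

\begin{proof}
Since $h_J\le4^J$, we may assume that $J$ is large. Let $M$ be the number of odd integers $m\in I$, so that $|I|/3\le M\le|I|$. By the Erd\H os--Tur\'an--Koksma inequality \cite[Theorem 1.21]{DT}, for each integer $K\ge1$ the discrepancy of the points $U(m)\in\T^J$ with respect to boxes is at most
\[
\Bigl(\frac32\Bigr)^J\Bigl(\frac2{K}+\sum_{0<|\xi|_\infty\le K}\Bigl|\frac1M\sum_m\ee(\theta_\xi m)\Bigr|\Bigr).
\]
Take $K=2^{50J^2}$. Each sum over $m$ is geometric, and has modulus at most $\|\theta_{2\xi}\|^{-1}\le e^{CJ^9}$ by \eqref{eq:spacing}. So the discrepancy is less than $2^{-40J^2-J}$, which is the measure of a cube of side $2^{-40J}$.

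Divide $\T^J$ into such cubes. The proportion of the points $U(m)$ in each cube is at most twice its measure. For $F=H_J^\chi$ or $F=|D_J|$, Lemma \ref{lem:osc} bounds the supremum of $F$ on a cube by the mean of $F+2\Omega_J$ on it. Hence $\sum_mF(U(m))\le2M\int(F+2\Omega_J)$. Now apply Lemma \ref{lem:model} and Proposition \ref{prop:L1}.
\end{proof}

\subsection{An almost invariant measure}
For $x\ge1$ put $I(x)=[x,ex)\cap\Od$ and $L(x)=\lfloor(\log x)^{1/11}\rfloor$. We call $I(x)$ a \emph{block}. Define measures on $\Od$ by
\[
\lambda(n)=1/n,\qquad\mu(n)=h_{L(n)}(n)/n .
\]
For $0\le\tau\le L(x)+2$ we have
\begin{equation}\label{eq:block}
\sum_{n\in I(x)}|\mu(n)-h_\tau(n)/n|\le C\exp(-c\tau^{1/56}).
\end{equation}
For bounded $x$ this is trivial. For large $x$ it follows by summing \eqref{eq:increment} over $\max(1,\tau-1)\le J\le L(x)+2$, since $L(n)\in\{L(x),L(x)+1\}$ on $I(x)$. As $n\mapsto\lceil\beta n\rceil$ is injective, we also have
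\begin{equation}\label{eq:jump}
\lambda\{n\in I(x)\mid a(n)\ge b\}\le2e\cdot2^{-b}\qquad(b\in\N).
\end{equation}

\begin{lem}\label{lem:defect}
The formula $\sigma(m)=\mu(S^{-1}m)-\mu(m)$ defines a finite signed measure on $\Od$, and
\[
\sum_{m>N}|\sigma(m)|\le C\exp\bigl(-c(\log N)^{1/616}\bigr)\qquad(N\ge1).
\]
\end{lem}

\begin{proof}
The preimages of $m$ are among the numbers $\lfloor\gamma2^am\rfloor$, each of which is at least twice the previous one. Also $\mu(n)\le4^{L(n)}/n\le Cn^{-3/4}$. So each $\sigma(m)$ is finite.

Let $x$ be large and $\tau=L(x)$. For $m\in I(x)$, \eqref{eq:ratio} gives
\[
\frac{h_{\tau+1}(m)}m\le\sum_{n\in S^{-1}m}\frac{h_\tau(n)}n\le\Bigl(1+\frac2x\Bigr)\frac{h_{\tau+1}(m)}m .
\]
Together with \eqref{eq:block}, this yields
\[
\sum_{m\in I(x)}|\sigma(m)|\le C\exp(-c\tau^{1/56})+\frac{C4^\tau}{x}+\sum_{n\in S^{-1}I(x)}|\mu(n)-h_\tau(n)/n| .
\]
In the last sum $n\ge x/2$. The terms with $n\le x^2$ lie in at most $\log x+2$ blocks, to each of which \eqref{eq:block} applies. The terms with $n>x^2$ are at most $Cn^{-3/4}$, so they contribute at most $Cx^{-3/2}$ for each $m\in I(x)$. The total is at most $C\exp(-c(\log x)^{1/616})$. Now sum over $x=Ne^j$, $j\ge0$.
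\end{proof}

Most integers move downwards. So a forward invariant set must be sparse if little of its $\mu$-mass flows down through each level.

\begin{prop}\label{prop:flux}
Let $A\subset\Od$ satisfy $SA\subset A$. Let $\tau\ge1$ be an integer, $X\ge\exp((2\tau)^{11})$ and $\Delta\ge0$. Suppose that
\begin{equation}\label{eq:flux}
\mu\{n\in A\mid S^\tau n<x\}\le\mu\{n\in A\mid n<x\}+\Delta\qquad\text{for all }x\ge\sqrt X.
\end{equation}
Then $\lambda(A\cap I(X))\le C\tau^2\Delta+C\exp(-c\tau^{1/56})$.
\end{prop}

\begin{proof}
Let $\mathcal R=[2^{-4\tau^2}X,\,e2^\tau X)$. All blocks and orbit segments to which we apply \eqref{eq:ratio}, \eqref{eq:mean} or \eqref{eq:block} below lie above $2^{-5\tau^2}X\ge\sqrt X$. There the product in \eqref{eq:ratio} is at most $2$ for $J\le\tau$, the bound \eqref{eq:mean} holds with $J=2\tau$, and \eqref{eq:block} holds with this $\tau$.

Take $x\in\mathcal R$ and put $Z=\{n\in\Od\mid n<ex,\ S^\tau n\ge x\}$. Every $n\in A\setminus Z$ with $n<ex$ is counted on the left of \eqref{eq:flux}. Hence
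\[
\mu(A\cap I(x))\le\Delta+\mu(Z).
\]
If $n\in Z$, then $n,Sn,\dots,S^\tau n$ lie in $[2^{-\tau}x,e2^\tau x)$, and $\omega_\tau(n)\ge e^{-2}$ by \eqref{eq:ratio}. Let $\chi$ be the indicator function of $\{Y_\tau\ge-2\}$ on words of length $2\tau$. Then $\Ex\chi\le Ce^{-\kappa\tau}$ by \eqref{eq:LD}. By \eqref{eq:ratio} and \eqref{eq:mean},
\[
\sum_{n\in Z}\frac{h_\tau(n)}n\le2\sum_{n\in Z}\frac{\omega_\tau(n)h_\tau(n)}{S^\tau n}
\le2\sum_{m\in[x,e2^\tau x)\cap\Od}\frac{h^\chi_{2\tau}(m)}m\le C\tau e^{-\kappa\tau}.
\]
Since $Z$ is covered by $C\tau$ blocks, \eqref{eq:block} now gives
\begin{equation}\label{eq:muA}
\mu(A\cap I(x))\le\Delta+C\exp(-c\tau^{1/56})\qquad(x\in\mathcal R).
\end{equation}

It remains to pass from $\mu$ to $\lambda$. Let $I'$ consist of those $n\in I(X)$ with $a(S^in)\le4\tau$ for all $i<\tau$. Then $S^\tau(A\cap I')\subset A\cap\mathcal R$, and $\mathcal R\cap\Od$ is covered by $C\tau^2$ blocks. By \eqref{eq:ratio}, \eqref{eq:block} and \eqref{eq:muA},
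\[
\lambda(A\cap I')\le2\sum_{m\in A\cap\mathcal R}\frac{h_\tau(m)}m\le C\tau^2\Delta+C\exp(-c\tau^{1/56}).
\]
If $n\in I(X)\setminus I'$ and $i$ is the first index with $a(S^in)>4\tau$, then $S^in\in\mathcal R$. Using \eqref{eq:ratio}, the bound $h_i\le4^\tau$ and \eqref{eq:jump}, we get
\[
\lambda(I(X)\setminus I')\le2\tau4^\tau\,\lambda\{m\in\mathcal R\cap\Od\mid a(m)>4\tau\}\le C\tau^34^{-\tau}.\qedhere
\]
\end{proof}

\subsection{Generic multipliers}\label{ss:generic}

\begin{prop}\label{prop:generic}
The numbers in $(1,2)$ that are not admissible form a set of Hausdorff dimension zero.
\end{prop}

\begin{proof}
The set $\Pol(w,Q)$ has at most $((2Q+1)(Q+1)^2)^w\le Q^{6w}$ elements. Put $\delta=\exp(-w^2(\log Q)^3)$. By Lemma \ref{lem:sparse} in the appendix, for each $P\in\Pol(w,Q)$ the set
\[
\{x\in(0,1)\mid |P(x)|<\exp(-(w\log Q)^3)\}
\]
is covered by $w$ intervals of length at most $4w^2\delta$. If $\beta$ is not admissible, then for every $Q_1$ the point $1/\beta$ lies in one of these intervals with $Q\ge Q_1$. For any $\alpha\in(0,1)$,
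\[
\sum_{Q\ge Q_1}\sum_{w\ge1}Q^{6w}\,w\,\bigl(4w^2\exp(-w^2(\log Q)^3)\bigr)^\alpha\to0\qquad(Q_1\to\infty).
\]
So the exceptional values of $1/\beta$, and hence those of $\beta$, have zero $\alpha$-dimensional measure.
\end{proof}

\subsection{The end of the proof}
By Proposition \ref{prop:generic}, it remains to prove \eqref{eq:main}, and we may assume that $N$ is large. Let
\[
A=\{n\in\Od\mid S^in>N\text{ for all }i\ge0\},\qquad\tau=\lfloor(\log N)^{1/11}/3\rfloor .
\]
Given $x$, put $A_i=\{n\in A\mid S^in<x\}$. Since $SA\subset A$, we have $A_{i+1}\subset S^{-1}A_i$, and so
\[
\mu(A_{i+1})\le\mu(A_i)+\sum_{m>N}|\sigma(m)|.
\]
Thus \eqref{eq:flux} holds with $\Delta=\tau\sum_{m>N}|\sigma(m)|$. The set $A\cap I(X)$ is empty unless $X\ge N/e\ge\exp((2\tau)^{11})$. Lemma \ref{lem:defect} and Proposition \ref{prop:flux} therefore give
\[
\#(A\cap I(X))\le eX\lambda(A\cap I(X))\le CX\exp\bigl(-c(\log N)^{1/616}\bigr)
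\]
for every $X\ge1$. Summing over blocks, we get a bound of the same form for $\#(A\cap[1,X])$. Each integer counted in \eqref{eq:main} equals $2^jn$ with $j\ge0$ and $n\in A\cap[1,2^{-j}X]$. A sum over $j$ proves \eqref{eq:main}. The last assertion of the theorem follows by letting $N\to\infty$.\qed

\section{Proof of Theorem \ref{thm:positive}}

We keep the notation above. In addition to admissibility, we assume that $P(\gamma)$ is normal in base $2$ for every nonconstant $P\in\mathbb Q[x]$. This holds for almost every $\beta$, by Borel's theorem and because the preimage of a null set under such a polynomial is null.

Let $A$ be the set of odd elements of a component. It is nonempty and $S^{-1}A=A$. We show that $A$ has positive lower density.

\subsection{Backward trees}
Fix $B$ so large that a word of any length is $B$-regular with probability at least $3/4$. The next lemma lets us apply Proposition \ref{prop:integers} to the preimages of a single point.

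\begin{lem}\label{lem:tree}
Let $m\in\Od$ and $k\ge1$. Suppose that $f\ge0$ satisfies $\sum_{n\in I\cap\Od}f(n)\le\varepsilon|I|$ for all intervals with $|I|\ge e^{\kappa k-B}$. Then
\[
\sum_n\omega_k(n)f(n)\le Ck\varepsilon,
\]
where the sum is over those $n\in S^{-k}m$ whose word of length $k$ is $B$-regular.
\end{lem}

\begin{proof}
There are at most $Ck$ values of $E_k$. For each of them, $\omega_k(n)=1/\Lambda$ with a fixed $\Lambda\ge e^{\kappa k-B}$. By Lemma \ref{lem:model} and \eqref{eq:window}, the corresponding $n$ lie in $[\Lambda m-R\Lambda,\Lambda m]$. So they contribute at most $R\varepsilon$.
\end{proof}

\begin{prop}\label{prop:notzero}
The set $A$ does not have natural density zero.
\end{prop}

\begin{proof}
Let $k_0$ be large and put $r_i=\lfloor i^{1/11}\rfloor$. Call a word of length $k\ge k_0$ \emph{good} if its first $k_0$ letters form a $B$-regular word and
\begin{equation}\label{eq:good}
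Y_i-Y_{i-r_i}\le-\kappa r_i,\qquad E_i-E_{i-r_i}\le20r_i\qquad(k_0<i\le k).
\end{equation}
By induction on $i$, good words are $B$-regular. For $m\in\Od$, let $G_k$ be the set of $n\in S^{-k}m$ with a good word, and put
\[
M_k=\sum_{n\in G_k}\omega_k(n)h_{r_k}(n).
\]

We first show that $M_k$ hardly changes with $k$, whatever $m$ is. With $r=r_{k+1}$,
\[
M_{k+1}-M_k=\sum_{n\in G_k}\omega_k(n)\bigl(h_{r+1}(n)-h_{r_k}(n)\bigr)-\sum_{n\in S^{-1}G_k\setminus G_{k+1}}\omega_{k+1}(n)h_r(n).
\]
The word of each $n$ in the second sum violates \eqref{eq:good} at $i=k+1$. Let $\chi$ be the indicator function of $\{Y_r>-\kappa r\}\cup\{E_r>20r\}$ on words of length $2r$. Grouping the terms according to $n'=S^rn$, we bound the second sum by
\[
\sum_{n'}\omega_{k+1-r}(n')\,h_{2r}^\chi(n'),
\]
taken over the $n'\in S^{-(k+1-r)}m$ with a $B$-regular word. By \eqref{eq:LD}, $\Ex\chi\le2e^{-\kappa r}$. For $k_0$ large we have $e^{\kappa(k+1-r)-B}\ge\exp((2r)^{10})$. So Lemma \ref{lem:tree} applies to the first sum through \eqref{eq:increment}, and to the second through \eqref{eq:mean}. It gives
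\[
|M_{k+1}-M_k|\le Ck\exp(-ck^{1/616}),
\]
with constants independent of $m$ and $k_0$. We fix $k_0$ so that $M_k\ge M_{k_0}-1/4$ for all $k\ge k_0$ and all $m$.

Next we choose $m\in A$ with $M_{k_0}\ge1/2$. Let $J=k_0+r_{k_0}$, and let $\chi_0$ indicate that the first $k_0$ letters of a word of length $J$ form a $B$-regular word. Then $M_{k_0}=H_J^{\chi_0}(U(m))$. Since $\int(H_J^{\chi_0}-\Omega_J)>1/2$, Lemma \ref{lem:osc} shows that $H_J^{\chi_0}>1/2$ near some point $U^*\in\T^J$.

Take any $m_0\in A$. By normality and Weyl's criterion, the points $2^am_0(\gamma,\dots,\gamma^{J+1})$, $a\ge0$, are equidistributed in $\T^{J+1}$. So infinitely many of them lie in any given neighbourhood of
\[
\bigl(1+\gamma/2,\ U_1^*+\gamma^2/2,\ \dots,\ U_J^*+\gamma^{J+1}/2\bigr).
\]
For such $a$, the integer $m=\lfloor\gamma2^am_0\rfloor$ is odd and $Sm=m_0$. Moreover $m=\gamma2^am_0-z$ with $z$ close to $\gamma/2$, so $U(m)$ is close to $U^*$. At most one preimage of $m_0$ is periodic. Hence we can choose $m\in A$ which is not periodic and has $M_{k_0}\ge1/2$. Then $M_k\ge1/4$ for all $k\ge k_0$.

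Now $M_k$ is the sum of $\omega_{k+r_k}(n)$ over $n\in S^{-r_k}G_k$. By Lemma \ref{lem:tree}, \eqref{eq:LD} and \eqref{eq:mean}, the terms whose last $r_k$ letters add up to more than $20r_k$ contribute at most $Ck2^{-8r_k}$. By \eqref{eq:ratio}, the other terms satisfy $n\le2^{B+40k}m$ and $1/n\ge\omega_{k+r_k}(n)/m$. For all large $k$, therefore,
\[
\lambda\bigl(S^{-(k+r_k)}m\cap[1,2^{B+40k}m]\bigr)\ge\frac1{8m}.
\]
These sets lie in $A$, and they are disjoint because $m$ is not periodic. It follows that $\liminf_{X\to\infty}\lambda(A\cap[1,X])/\log X>0$, which excludes density zero.
\end{proof}

\subsection{The end of the proof}
Put $A_i(x)=\{n\in A\mid S^in<x\}$. Since $S^{-1}A=A$, we have $\mu(A_{i+1}(x))=\mu(A_i(x))+\sigma(A_i(x))$. Each $A_i(x)$ increases to $A$ as $x\to\infty$. Hence, for every $\tau\ge1$,
\begin{equation}\label{eq:limit}
\mu(A_\tau(x))-\mu(A_0(x))\to\tau\sigma(A)\qquad(x\to\infty).
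\end{equation}
If $\sigma(A)\le0$, Proposition \ref{prop:flux} would give $\limsup_{X\to\infty}\lambda(A\cap I(X))\le C\exp(-c\tau^{1/56})$ for every $\tau$. Then $A$ would have density zero, contrary to Proposition \ref{prop:notzero}. So $\sigma(A)>0$, and \eqref{eq:limit} with $\tau=1$ shows that
\[
\mu\{n\in A\mid Sn<x\le n\}\ge\sigma(A)/2\qquad\text{for all large }x.
\]

If $n\in I(xe^j)$ and $Sn<x$, then $a(n)\ge j$. By \eqref{eq:jump} and by \eqref{eq:block} with $\tau=\lfloor j^{1/11}\rfloor$, the set of such $n$ has $\mu$-measure at most
\[
C4^{j^{1/11}}2^{-j}+C\exp(-cj^{1/616}).
\]
This is summable in $j$. So there is an integer $K$, independent of $x$, such that $\mu(A\cap[x,e^Kx))\ge\sigma(A)/4$ for all large $x$. For fixed $\tau$ and large $x$, \eqref{eq:block} also gives
\[
\mu(A\cap[x,e^Kx))\le4^\tau\lambda(A\cap[x,e^Kx))+CK\exp(-c\tau^{1/56}).
\]
Choose $\tau$ so that the last term is at most $\sigma(A)/8$. Then $\#(A\cap[x,e^Kx))\ge4^{-\tau}\sigma(A)x/8$ for all large $x$, and $A$ has positive lower density.\qed

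\appendix

\section{Small values of sparse polynomials}

The following elementary estimate is of the same kind as the Tur\'an--Nazarov inequality \cite{Nazarov}. What matters for us is that it does not involve the degree.

\begin{lem}\label{lem:sparse}
Let $P$ be a real polynomial with at most $w$ nonzero terms and $|P(0)|\ge1$, and let $0<\delta\le1/2$. Then $\{x\in(0,1)\mid|P(x)|<\delta^w\}$ is a union of at most $w$ intervals, of total length at most $4w^2\delta$.
\end{lem}

\begin{proof}
We use induction on $w$. The set is empty if $P$ is constant, and in particular if $w=1$. Otherwise $P$ has a term of degree $d\ge1$. The polynomial $P_1=P-xP'/d$ has at most $w-1$ terms and the same constant term. So the set where $|P_1|<\delta^{w-1}$ has length at most $4(w-1)^2\delta$ in $(0,1)$. At a point of $(0,1)$ where $|P|<\delta^w$ and $|P_1|\ge\delta^{w-1}$, we have $|P'|\ge\delta^{w-1}/2$.

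By Descartes' rule of signs, $(0,1)$ splits into at most $w$ intervals on which $P$ is monotone. In each of them the set $\{|P|<\delta^w\}$ is an interval whose image has length at most $2\delta^w$. The part of it where $|P'|\ge\delta^{w-1}/2$ therefore has measure at most $4\delta$. The total length is at most $4(w-1)^2\delta+4w\delta\le4w^2\delta$.
\end{proof}

\end{document}
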